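\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\B}{\mathfrak B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bq}{\mathbf q}
\newcommand{\qt}{\widetilde q}
\newcommand{\D}{\varDelta}
\newcommand{\ot}{\otimes}
\newcommand{\gdim}{\operatorname{GKdim}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\operatorname{id}}
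\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[Polynomial growth and finite root systems]
{Nichols algebras of diagonal type with polynomial growth:
a proof without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angiono and Garc\'ia Iglesias proved that a Nichols algebra of diagonal type has
finite Gelfand-Kirillov dimension if and only if its root system is finite.
We give a short proof of this theorem. It uses no list of Dynkin diagrams and no
computer, and it does not assume the previously known cases of rank two, rank
three or Cartan type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $\Bbbk$ is an algebraically closed field of characteristic zero.
The study of pointed Hopf algebras of finite Gelfand-Kirillov dimension
($\gdim$) leads to the question of which Nichols algebras grow polynomially.
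For a braiding of diagonal type, the Nichols algebra has a PBW basis \cite{Kh},
and the degrees of the PBW generators form its root system \cite{H-inv}. A finite
root system gives polynomial growth. The reverse implication was left open in
\cite{H-inv}, and Andruskiewitsch, Angiono and Heckenberger predicted it in
\cite{AAH-conj}:

\begin{conjecture}\label{conj}
A Nichols algebra of diagonal type with finite $\gdim$ has a finite root system.
\end{conjecture}

The conjecture was settled in three stages. Rank two and affine Cartan type were
treated in \cite{AAH-rank2}, the former by computations with root vectors
followed by a case analysis; see also \cite{HH}. Rank three and Cartan type were
treated in \cite{AnG-rank3}. Finally, Angiono and Garc\'ia Iglesias \cite{AnG}
obtained all ranks. They glue diagrams from Heckenberger's classification
\cite{H-full} and discard the results that are not in that classification, with
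the help of \texttt{GAP} in ranks three to seven. We know of no other proof.
The purpose of this article is to give a direct one.

\begin{theorem}\label{thm:main}
The Nichols algebra $\B(V)$ of a finite-dimensional braided vector space $(V,c)$
of diagonal type has finite $\gdim$ if and only if its generalized root system
is finite.
\end{theorem}

From the theory of Nichols algebras we need only the four basic facts
\ref{R1}--\ref{R4} stated in \S\ref{subsec:roots}. The argument runs as follows.
Polynomial growth allows only $O(\log n)$ roots of size at most $n$
(Lemma \ref{lem:sparse}). In a counterexample of minimal rank $\theta$, any
$\theta-2$ simple roots are then fixed by a hyperbolic symmetry of the root
system that has only finitely many orbits on the roots
(Proposition \ref{prop:hyperbolic}). If $\theta>2$, two such symmetries are
incompatible, by linear algebra (Theorem \ref{thm:higher}). If $\theta=2$, the
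inverse of the Hilbert series is a lacunary infinite product. The quantum Casimir
operator forces its exponents to miss a residue class
(Proposition \ref{prop:casimir}), whereas the exponents of such a product meet
every residue class (Proposition \ref{prop:product}).

Several ingredients come from earlier work. Lemma \ref{lem:sparse} is a
quantitative form of \cite[Lemmas 2.1 and 2.3]{AAH-rank2}, which go back to Rosso
\cite{R}. Weyl group orbits of roots are used to force infinite $\gdim$ in
\cite[\S3]{AAH-rank2}, where Lemma \ref{lem:diagrams} is also observed for
braidings given by roots of unity. The move in Lemma \ref{lem:many} is the usual
wall crossing in a restricted arrangement, cf.\ \cite{CMW}.
Proposition \ref{prop:casimir} is the Casimir argument behind the Weyl-Kac
denominator formula \cite[Chapters 9, 10]{Kac}, carried out with Drinfeld's element
\cite{Dr}, cf.\ \cite[\S6.1]{Lu}; the same scalar $Q(\alpha)$ governs the
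relations of Nichols algebras in \cite{HZ}. Proposition \ref{prop:product} is
inspired by the use of asymptotics at roots of unity to separate Mahler functions
\cite{BCZ}, and by the shadowing of orbits of hyperbolic toral automorphisms.

\section{Preliminaries}

We put $\I=\{1,\dots,\theta\}$ and $(n)_x=1+x+\dots+x^{n-1}$. The canonical basis
of $\Z^\theta$ is $\alpha_1,\dots,\alpha_\theta$. For $\alpha=(a_i)\in\Z^\theta$
we write $|\alpha|=\sum_i a_i$ and $t^\alpha=\prod_i t_i^{a_i}$, and $\|\alpha\|$
is the Euclidean norm. The notation $a\asymp b$ means that $a/b$ lies between two
positive constants.

\subsection{Nichols algebras of diagonal type}

Let $V$ have a basis $(x_i)_{i\in\I}$ with $c(x_i\ot x_j)=q_{ij}x_j\ot x_i$, where
$\bq=(q_{ij})\in(\Bbbk^\times)^{\theta\times\theta}$. We call $\theta$ the rank of
$\bq$. The Dynkin diagram of $\bq$ records the scalars $q_{ii}$ and
$\qt_{ij}=q_{ij}q_{ji}$, $i\ne j$. For $\alpha=(a_i)$ and $\beta=(b_i)$ in
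$\Z^\theta$, set
\[
\bq_{\alpha,\beta}=\prod_{i,j}q_{ij}^{a_ib_j},\qquad
N_\beta=\min\{n\ge 1:(n)_{\bq_{\beta,\beta}}=0\}\in\{2,3,\dots,\infty\}.
\]
Thus $N_\beta$ is the order of $\bq_{\beta,\beta}$ if this scalar is a root of
unity other than $1$, and $N_\beta=\infty$ otherwise.

The Nichols algebra $\B_\bq=\B(V)$ is generated by the $x_i$ and is
$\N_0^\theta$-graded with $\deg x_i=\alpha_i$. Its Hilbert series is
$H_\bq(t)=\sum_\alpha(\dim\B_\bq^\alpha)\,t^\alpha$. Let $\B_\bq^{\le n}$ be the
sum of the components with $|\alpha|\le n$. Then $\gdim\B_\bq<\infty$ means that
$\dim\B_\bq^{\le n}\le Cn^d$ for some $C,d>0$ and all $n\ge1$.

\subsection{Root systems}\label{subsec:roots}

These are the results that we quote.

\begin{enumerate}[leftmargin=*,label=\rm(R\arabic*)]
\item\label{R1} (\cite{Kh}, in the form of \cite[\S3]{H-inv} and
\cite[\S2.3]{AAH-rank2}.) There is a totally ordered set $L$ of homogeneous
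elements of $\B_\bq$ of nonzero degree such that the monomials
$\ell_1^{e_1}\cdots\ell_k^{e_k}$, with $k\ge0$, $\ell_1>\dots>\ell_k$ in $L$ and
$0<e_i<N_{\deg\ell_i}$, form a basis of $\B_\bq$.
\end{enumerate}

For $\beta\in\N_0^\theta$, let $m(\beta)=m^\bq(\beta)<\infty$ be the number of
elements of $L$ of degree $\beta$. Put $m(-\beta)=m(\beta)$, and $m=0$ elsewhere
on $\Z^\theta$. The set of roots is $\D=\D^\bq=\{\beta:m(\beta)>0\}$, and
$\D_+=\D\cap\N_0^\theta$. By \ref{R1},
\begin{equation}\label{eq:hilbert}
H_\bq(t)=\prod_{\beta\in\D_+}\Big(\sum_{0\le e<N_\beta}t^{e\beta}\Big)^{m(\beta)}.
\end{equation}
By induction on $|\beta|$, this formula determines $m$, which is therefore
independent of $L$.

\begin{enumerate}[resume*]
\item\label{R2} (\cite[\S\S2, 3]{AS}.) The series $H_\bq$, and hence $m^\bq$,
depends only on the Dynkin diagram. The Nichols algebra of a principal submatrix
of $\bq$ is the sum of the components of $\B_\bq$ with degree in the
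corresponding coordinate sublattice, so its multiplicity function is the
restriction of $m^\bq$. In rank one, $\D_+=\{\alpha_1\}$.

\item\label{R3} (\cite[Lemma 14]{R}, \cite[\S\S3, 4]{H-inv}.) For $i\ne j$ and
$n\ge0$, the vector $n\alpha_i+\alpha_j$ is a root if and only if
$(k+1)_{q_{ii}}(1-q_{ii}^k\qt_{ij})\ne0$ for all $0\le k<n$.
\end{enumerate}

We say that $\bq$ can be reflected at $i$ if
\[
c_{ij}=-\min\{k\ge 0:(k+1)_{q_{ii}}(1-q_{ii}^k\qt_{ij})=0\}
\]
exists for all $j\ne i$. In that case we put $c_{ii}=2$, define
$s_i\in\GL(\Z^\theta)$ by $s_i\alpha_j=\alpha_j-c_{ij}\alpha_i$, and set
$\rho_i\bq=(\bq_{s_i\alpha_j,s_i\alpha_k})_{j,k\in\I}$.

\begin{enumerate}[resume*]
\item\label{R4} (\cite[Proposition 1]{H-inv}.) If $\bq$ can be reflected at $i$,
then $m^{\rho_i\bq}(\beta)=m^\bq(s_i\beta)$ for all $\beta\in\Z^\theta$.
\end{enumerate}

The generalized root system of $\bq$ is the family of the sets $\D^{\bq'}$, where
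$\bq'$ is obtained from $\bq$ by successive reflections. If $\D^\bq$ is finite,
then all these reflections exist and all these sets are finite, by \ref{R3} and
\ref{R4}. So finiteness of the generalized root system means finiteness of
$\D^\bq$, or equivalently of $L$.

\subsection{Sparse matrices}

The growth hypothesis enters only through the following property.

\begin{definition}
The matrix $\bq$ is \emph{sparse} if
\begin{enumerate}[label=\rm(\alph*)]
\item\label{sp:log} $\sum_{\|\beta\|\le n}m(\beta)=O(\log n)$ as $n\to\infty$, and
\item\label{sp:height} only finitely many roots $\beta$ have $N_\beta=\infty$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sparse}
If $\gdim\B_\bq<\infty$, then $\bq$ is sparse. A sparse matrix can be reflected
at every vertex, and its reflections and principal submatrices are sparse.
\end{lemma}

\begin{proof}
Assume that $\dim\B_\bq^{\le n}\le Cn^d$. Let $\nu$ be the number of $\ell\in L$
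with $|\deg\ell|\le n$. These elements give $2^\nu$ square-free basis monomials,
all in $\B_\bq^{\le n\nu}$. Hence $2^\nu\le C(n\nu)^d$, and $\nu=O(\log n)$. This
is \ref{sp:log}. Next, $r$ elements of $L$ with $N_{\deg\ell}=\infty$ give at
least $cn^r$ basis monomials in $\B_\bq^{\le n}$, for some $c>0$. So $r\le d$,
which proves \ref{sp:height}.

If $\bq$ cannot be reflected at $i$, then by \ref{R3} there is $j\ne i$ such that
$n\alpha_i+\alpha_j$ is a root for all $n\ge0$, against \ref{sp:log}. The last
assertion follows from \ref{R4} and \ref{R2}, since neither condition is affected
by a change of basis of $\Z^\theta$.
\end{proof}

\section{Symmetries}\label{sec:symmetries}

In this section we make the following assumption.
\begin{equation}\label{eq:minimal}\tag{$*$}
\begin{gathered}
\text{$\bq$ is sparse of rank $\theta\ge2$, the set $\D^\bq$ is infinite, and}\\
\text{every sparse matrix of rank $\theta-1$ has finitely many roots.}
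\end{gathered}
\end{equation}

\subsection{Simple systems}

For an ordered basis $\Pi=(\beta_1,\dots,\beta_\theta)$ of $\Z^\theta$, put
$\bq^\Pi=(\bq_{\beta_i,\beta_j})$. The reflection of $\Pi$ at $\beta_i$ is the
basis $(\beta_j-c_{ij}\beta_i)_{j\in\I}$, where the $c_{ij}$ are computed from
$\bq^\Pi$. A \emph{simple system} is a basis obtained from the canonical one by
finitely many reflections and reorderings. By Lemma \ref{lem:sparse} and
\ref{R4}, these reflections always exist, and for each simple system $\Pi$ the
matrix $\bq^\Pi$ is sparse and
\begin{equation}\label{eq:change}
m^\bq(a_1\beta_1+\dots+a_\theta\beta_\theta)=m^{\bq^\Pi}(a_1,\dots,a_\theta).
\end{equation}
Hence $\D$ is the disjoint union of $\D_+^\Pi=\D\cap\N_0\Pi$ and $-\D_+^\Pi$.
Moreover, by \ref{R2} and \eqref{eq:minimal}, the span of a proper subset of
$\Pi$ contains only finitely many roots.

The reflection at $\beta_i$ changes only the $i$th coordinate of a vector, and
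the only roots in $\Z\beta_i$ are $\pm\beta_i$. So its effect on $\D_+^\Pi$ is to
replace $\beta_i$ by $-\beta_i$. In particular, $\D_+^\Pi\cap(-\D_+)$ is finite
for every simple system $\Pi$.

\begin{lemma}\label{lem:diagrams}
The matrices $\bq^\Pi$, with $\Pi$ a simple system, have only finitely many
Dynkin diagrams.
\end{lemma}

\begin{proof}
The group generated by the $q_{ij}$ is a finitely generated abelian group, so it
contains finitely many roots of unity. Together with \ref{sp:height}, this shows
that $X=\{\bq_{\beta,\beta}:\beta\in\D\}$ is finite. The vertex labels of
$\bq^\Pi$ lie in $X$. If $\bq_{\beta_i,\beta_j}\bq_{\beta_j,\beta_i}\ne1$ with
$i\ne j$, then $\beta_i+\beta_j$ is a root by \ref{R3} and \eqref{eq:change}, so
\[
\bq_{\beta_i,\beta_j}\bq_{\beta_j,\beta_i}
=\bq_{\beta_i+\beta_j,\beta_i+\beta_j}\,
\bq_{\beta_i,\beta_i}^{-1}\,\bq_{\beta_j,\beta_j}^{-1}
\]
lies in the finite set $XX^{-1}X^{-1}$.
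\end{proof}

\begin{lemma}\label{lem:many}
Let $J\subset\{\alpha_1,\dots,\alpha_\theta\}$ have $\theta-2$ elements. Then
infinitely many simple systems contain $J$.
\end{lemma}

\begin{proof}
Let $\Pi=J\cup\{\beta,\gamma\}$ be a simple system. Let $S$ be the finite set of
roots in $\D_+^\Pi$ that lie in $\Z J+\Z\beta$ but not in $\Z J$. We claim that
some simple system $\Pi'\supset J$ satisfies
\begin{equation}\label{eq:flip}
\D_+^{\Pi'}=(\D_+^\Pi\setminus S)\cup(-S).
\end{equation}
Order $\Z^\theta$ lexicographically with respect to the basis
$(\gamma,-\beta,J)$. The roots $\succ0$ form exactly the right hand side of
\eqref{eq:flip}. Starting from $\Pi$, reflect at an element $\prec0$ of the
current simple system as long as there is one. Each reflection lowers by one the
number of roots $\prec0$ that are positive for the current system. Since this
number is initially $|S|$, we reach a simple system $\Pi'$ whose elements are all
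$\succ0$, and \eqref{eq:flip} holds. Now each $\alpha\in J$ is a sum of elements
$\delta$ of $\Pi'$. They satisfy $0\prec\delta\preceq\alpha$, so they lie in
$\Z J$ and, being roots $\succ 0$, in $\N_0J$. Thus there is only one summand and
$\alpha\in\Pi'$. This proves the claim.

Suppose that only finitely many simple systems contain $J$. Among them choose
$\Pi=J\cup\{\beta,\gamma\}$ with $\D_+^\Pi\cap(-\D_+)$ as large as possible. If
$\beta\in\D_+$, then $S\subset\D_+$, because every element of $S$ is congruent
modulo $\Z J$ to a positive multiple of $\beta$ and so has a positive coordinate.
As $\beta\in S$, \eqref{eq:flip} contradicts the choice of $\Pi$. Hence
$\beta\in-\D_+$, and likewise $\gamma\in-\D_+$. Then every root in
$\D_+^\Pi\setminus\Z J$ has a negative coordinate, and so lies in the finite set
$\D_+^\Pi\cap(-\D_+)$. Since $\D\cap\Z J$ is finite too, $\D$ is finite, against
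\eqref{eq:minimal}.
\end{proof}

\subsection{Hyperbolic symmetries}

Consider the group
\[
G=\{g\in\GL(\Z^\theta): m(g\beta)=m(\beta)\text{ and }
\bq_{g\beta,g\beta}=\bq_{\beta,\beta}\text{ for all }\beta\in\Z^\theta\}.
\]

\begin{lemma}\label{lem:unipotent}
The only unipotent element of $G$ is the identity.
\end{lemma}

\begin{proof}
If $u\in G$ is unipotent and $u\alpha_i\ne\alpha_i$, then $k\mapsto u^k\alpha_i$
is a nonconstant polynomial map of degree less than $\theta$ with values in $\D$.
This gives at least $cn^{1/\theta}$ roots of norm at most $n$, for some $c>0$,
against \ref{sp:log}.
\end{proof}

\begin{proposition}\label{prop:hyperbolic}
Let $J\subset\{\alpha_1,\dots,\alpha_\theta\}$ have $\theta-2$ elements. There
are $g\in G$, $\lambda>1$ and lines $E^+,E^-$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $\R^\theta=\R J\oplus E^+\oplus E^-$, and $g$ acts on these summands by
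$1$, $\lambda$ and $\lambda^{-1}$.
\item Each vector of $\Z^\theta\setminus\Z J$ has nonzero components in both
$E^+$ and $E^-$.
\item $\D\setminus\Z J$ is a finite union of $\langle g\rangle$-orbits.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:diagrams} and \ref{lem:many}, infinitely many simple systems
of the form $(\beta,\gamma,J)$ have the same Dynkin diagram. The linear map
taking one of them to another lies in $G$, by \eqref{eq:change} and \ref{R2}. So
the subgroup of $G$ fixing $J$ pointwise is infinite, and it contains some
$g\ne\id$ with $g\equiv\id\pmod5$.

Let $\bar g$ be the automorphism of $\Z^\theta/\Z J\simeq\Z^2$ induced by $g$.
Then $\det\bar g=1$ and $\operatorname{tr}\bar g\equiv2\pmod5$. The trace is not
$2$, since otherwise $g$ would be unipotent. Hence
$|\operatorname{tr}\bar g|>2$, and after replacing $g$ by $g^2$ the eigenvalues
of $\bar g$ are irrational numbers $\lambda>1$ and $\lambda^{-1}$. This gives
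(i). It also gives (ii), because $\bar g$ has no rational eigenvector.

By (i) and (ii), the orbit of a root $\beta\notin\Z J$ is infinite and
$\|g^k\beta\|\asymp\lambda^{|k|}$. So each such orbit contains
$2\log_\lambda n+O(1)$ roots of norm at most $n$. As the leading coefficient is
the same for all orbits, \ref{sp:log} bounds their number.
\end{proof}

\section{Rank 2}

In this section we prove Conjecture \ref{conj} in rank two, by playing two
properties of the power series $1/H_\bq$ against each other.

\subsection{The Casimir constraint}

Here $\bq$ is arbitrary. For $\alpha=(a_i)\in\Z^\theta$, set
\[
\varrho(\alpha)=\prod_iq_{ii}^{a_i},\qquad
Q(\alpha)=\frac{\bq_{\alpha,\alpha}}{\varrho(\alpha)}
=\prod_iq_{ii}^{a_i(a_i-1)}\prod_{i<j}\qt_{ij}^{\,a_ia_j}.
\]

\begin{proposition}\label{prop:casimir}
If $Q(\alpha)\ne1$, then the coefficient of $t^\alpha$ in $1/H_\bq$ is zero.
\end{proposition}

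\begin{proof}
Let $\cH=\B_\bq\#\Bbbk\Z^\theta$ be the bosonization, with group-like elements
$z_\beta$, $\beta\in\Z^\theta$, so that
\[
z_\beta x_i=\bq_{\beta,\alpha_i}x_iz_\beta,\qquad
\Delta(x_i)=x_i\ot1+z_{\alpha_i}\ot x_i.
\]
It is an $\N_0^\theta$-graded Hopf algebra with $\deg z_\beta=0$. The antipode
satisfies $S^2(x_i)=q_{ii}^{-1}x_i$, so $S^2$ acts on $\cH^\beta$ by
$\varrho(\beta)^{-1}$.

Let $\cO$ be the category of $\N_0^\theta$-graded Yetter-Drinfeld modules $M$
over $\cH$, with finite-dimensional components and homogeneous action and
coaction $\delta(v)=v_{(-1)}\ot v_{(0)}$, such that for all $v\in M^\gamma$
\[
z_\beta v=\bq_{\beta,\gamma}v,\qquad
\delta(v)\in z_\gamma\ot v+\sum_{\beta\ne0}\cH^\beta\ot M^{\gamma-\beta}.
\]
Morphisms preserve degrees, and $\cO$ has kernels and cokernels. Put
$\ch M=\sum_\gamma(\dim M^\gamma)t^\gamma$. For $\gamma\in\N_0^\theta$, the
category $\cO$ contains the Verma module
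$P_\gamma=\cH\ot_{\Bbbk\Z^\theta}\Bbbk v_\gamma$, where $v_\gamma$ has degree
$\gamma$, $z_\beta v_\gamma=\bq_{\beta,\gamma}v_\gamma$ and
\[
\delta(hv_\gamma)=h_{(1)}z_\gamma S(h_{(3)})\ot h_{(2)}v_\gamma.
\]
We have $\ch P_\gamma=t^\gamma H_\bq$. If $M\in\cO$ and $v\in M^\gamma$ satisfies
$\delta(v)=z_\gamma\ot v$, then $hv_\gamma\mapsto hv$ is a morphism
$P_\gamma\to M$.

Define $\Omega\colon M\to M$ by $\Omega(v)=\varrho(\gamma)S(v_{(-1)})v_{(0)}$ for
$v\in M^\gamma$. It commutes with morphisms. It is also $\cH$-linear: for
$h\in\cH^\beta$, the Yetter-Drinfeld condition gives
\begin{align*}
\Omega(hv)&=\varrho(\beta+\gamma)\,S^2(h_{(3)})S(v_{(-1)})S(h_{(1)})h_{(2)}v_{(0)}\\
&=\varrho(\beta)S^2(h)\,\Omega(v)=h\,\Omega(v).
\end{align*}
If $\delta(v)=z_\gamma\ot v$, then $\Omega(v)=Q(\gamma)^{-1}v$. In particular,
$\Omega=Q(\gamma)^{-1}\id$ on $P_\gamma$.

We claim that the coefficient of $t^\alpha$ in $\ch M/H_\bq$ is zero for every
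$M\in\cO$ on which $\Omega=\id$. The proposition is the case of the trivial
module $M=\Bbbk$. Suppose that $M^\gamma=0$ whenever $|\gamma|<d$. We argue by
descending induction on $d$, the case $d>|\alpha|$ being clear. Choose a
homogeneous basis of $\bigoplus_{|\gamma|=d}M^\gamma$, with degrees
$\gamma_1,\dots,\gamma_r$. Its elements satisfy $\delta(v)=z_{\gamma_i}\ot v$.
Hence $Q(\gamma_i)=1$, and we get a morphism
$\pi\colon\bigoplus_iP_{\gamma_i}\to M$ which is bijective in total degree $d$.
The modules $\ker\pi$ and $\coker\pi$ vanish in total degrees $\le d$, and
$\Omega=\id$ on both. Since no $\gamma_i$ equals $\alpha$, the claim follows from
the inductive hypothesis and
\[
\frac{\ch M}{H_\bq}=\sum_it^{\gamma_i}
-\frac{\ch\ker\pi}{H_\bq}+\frac{\ch\coker\pi}{H_\bq}.\qedhere
\]
\end{proof}

\subsection{On lacunary products}

The next statement does not involve Nichols algebras. For $n\ge2$, let
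$\varphi_n(x)=1/(n)_x=(1-x)/(1-x^n)$. This function has no zeros in $\C$, and it
has simple poles at the $n$th roots of unity other than $1$.

\begin{proposition}\label{prop:product}
Let $N\ge2$, and let $g\in\SL_2(\Z)$ satisfy $\operatorname{tr}g>2$ and
$g\equiv\id\pmod N$. For $1\le r\le R$, let $n_r\ge2$ be a divisor of $N$, and
let $h_r\in\{g,g^{-1}\}$ and $\beta_r\in\Z^2$ be such that
$h_r^k\beta_r\in\N_0^2\setminus\{0\}$ for all $k\ge0$. Assume that each of
$\alpha_1,\alpha_2$ is congruent modulo $N$ to some $\beta_r$. Then every class
in $\Z^2/N\Z^2$ contains the exponent of a monomial that occurs in
\[
f(t)=\prod_{r=1}^R\prod_{k\ge0}\varphi_{n_r}\big(t^{h_r^k\beta_r}\big).
\]
\end{proposition}

\begin{proof}
Let $\lambda>1$ and $\lambda^{-1}$ be the eigenvalues of $g$; they are
irrational. The exponents $h_r^k\beta_r$ grow like $\lambda^k$, so $f$ is
holomorphic and has no zeros on the open unit bidisc. Let
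$A\subset(\C^\times)^2$ be the group of pairs of $N$th roots of unity. We shall
find a point $t$ at which $f(t)$ is much larger than $f(\zeta t)$ for all
$\zeta\ne1$ in $A$. The size of $f$ is governed by the function
\[
\kappa(\eta)=\#\{r:\eta^{\beta_r}\text{ is a pole of }\varphi_{n_r}\},
\qquad\eta\in A.
\]

\begin{step}\label{step:1}
If $\zeta\in A$ and $\zeta\ne1$, then
$\sum_{\eta\in A}\kappa(\eta)\kappa(\zeta\eta)<\sum_{\eta\in A}\kappa(\eta)^2$.
\end{step}

The difference of the two sides is
$\frac12\sum_\eta(\kappa(\eta)-\kappa(\zeta\eta))^2$, so we must show that
$\kappa$ is not invariant under translation by $\zeta$. For $\gamma\in\Z^2$ and
$i\in\{1,2\}$, let $\sigma_i(\gamma)$ be the sum of the character
$\eta\mapsto\eta^{\alpha_i}$ over the subgroup $\{\eta\in A:\eta^\gamma=1\}$. It
is positive if $\alpha_i\in\Z\gamma+N\Z^2$, and zero otherwise. In particular
$\sigma_i(n_r\beta_r)=0$ for all $r$, while $\sigma_i(\beta_r)>0$ for some $r$.
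Therefore
\[
\sum_{\eta\in A}\kappa(\eta)\eta^{\alpha_i}
=\sum_r\big(\sigma_i(n_r\beta_r)-\sigma_i(\beta_r)\big)\ne0.
\]
If $\kappa$ were invariant under $\zeta$, this sum would be unchanged upon
multiplication by $\zeta^{\alpha_i}$, for $i=1,2$. This would force $\zeta=1$.

\begin{step}\label{step:2}
Given $\eta_0,\dots,\eta_{M-1}\in A$, there are points $t_K$, $K\in\N$, in the
open unit bidisc such that, for every $\zeta\in A$,
\[
\log|f(\zeta t_K)|=\frac{K^2\log\lambda}{4}\sum_{s=0}^{M-1}\kappa(\zeta\eta_s)+O(K).
\]
\end{step}

Choose nonzero vectors $w_0,\dots,w_{M-1}\in\frac{2\pi\sqrt{-1}}{N}\Z^2$ with
$\exp(w_0+\dots+w_s)=\eta_s$ for all $s<M$, the exponential being taken
coordinatewise. Set
\[
w_M=(-1,-1),\qquad j_s=sK+1,\qquad
t_K=\exp\Big(\sum_{s=0}^M\lambda^{-j_s}w_s\Big).
\]
Fix $\zeta$ and $r$, and write $\varphi,h,\beta$ for
$\varphi_{n_r},h_r,\beta_r$. Put $\gamma_k=h^k\beta$ and
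$y_k=(\zeta t_K)^{\gamma_k}$. It suffices to prove that
\begin{equation}\label{eq:one-orbit}
\sum_{k\ge0}\log|\varphi(y_k)|
=\frac{K^2\log\lambda}{4}\,
\#\{s:(\zeta\eta_s)^\beta\text{ is a pole of }\varphi\}+O(K).
\end{equation}
All constants below are independent of $K$ and $k$.

We have $\gamma_k\equiv\beta\pmod N$ and
$\gamma_k=\lambda^k\beta^++\lambda^{-k}\beta^-$, where $\beta^\pm$ are nonzero
eigenvectors of $h$. They span irrational lines, whereas each $w_l$ is a nonzero
multiple of an integer vector. So the dot products $w_l\cdot\beta^\pm$ are
nonzero. Note also that
\[
\lambda^{-j}\gamma_k=\gamma_{k-j}-(1-\lambda^{-2j})\lambda^{j-k}\beta^-.
\]
Let $0\le s<M$ and $j_s\le k<j_{s+1}$. Applying this identity with
$j=j_0,\dots,j_s$, we obtain
$y_k=(\zeta\eta_s)^\beta\exp(\epsilon_k'+\epsilon_k'')$, where
\[
\epsilon_k'=-\sum_{l\le s}(1-\lambda^{-2j_l})\lambda^{j_l-k}\,w_l\cdot\beta^-,
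\qquad
\epsilon_k''=\sum_{l>s}\lambda^{-j_l}\,w_l\cdot\gamma_k.
\]
When $k$ and $K$ are large, these sums are dominated by the terms $l=s$ and
$l=s+1$, respectively. Hence
\[
|\epsilon_k'|\asymp\lambda^{j_s-k},\qquad
|\epsilon_k''|\asymp\lambda^{k-j_{s+1}}.
\]
Call $k$ \emph{regular} if it is at distance at least $C$ from $j_s$, from
$j_s+K/2$ and from $j_{s+1}$, and put $d_k=\min(k-j_s,\,j_{s+1}-k)$. Fix the
constant $C$ large enough. Then for regular $k$ the two estimates apply, one of
$|\epsilon_k'|,|\epsilon_k''|$ is at least twice the other, and
$|\epsilon_k'+\epsilon_k''|\asymp\lambda^{-d_k}$ is less than $1/N$. Thus, for
regular $k$,
\[
\log|\varphi(y_k)|=
\begin{cases}
d_k\log\lambda+O(1)&\text{if $(\zeta\eta_s)^\beta$ is a pole of $\varphi$,}\\
O(1)&\text{otherwise.}
\end{cases}
\]
The sum of $d_k$ over the regular $k$ between $j_s$ and $j_{s+1}$ is
$K^2/4+O(K)$. So the regular indices contribute the right hand side of
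\eqref{eq:one-orbit}.

For the other indices we use that $|y_k|=\exp(-\lambda^{-j_M}|\gamma_k|)$. There
are $O(1)$ of them below $j_M$. Each contributes $O(K)$, because
\[
\frac1N\le|\varphi(y_k)|\le\frac{2}{1-|y_k|}\le\frac{2}{1-\exp(-\lambda^{-j_M})}.
\]
For $k\ge j_M$ we have $|y_k|\le\exp(-c\lambda^{k-j_M})$ for some $c>0$, so these
indices contribute $O(1)$ in total. This proves \eqref{eq:one-orbit}.

\begin{step}
The proposition holds.
\end{step}

Apply Step \ref{step:2} to a list in which each $\eta\in A$ appears
$\kappa(\eta)$ times. By Step \ref{step:1}, $f(\zeta t_K)/f(t_K)\to0$ as
$K\to\infty$ for every $\zeta\ne1$. Hence, for any $\alpha\in\Z^2$, the function
\[
\frac1{N^2}\sum_{\zeta\in A}\zeta^{-\alpha}f(\zeta t)
\]
is nonzero at $t_K$ for large $K$. This function is the sum of the terms of $f$
whose exponents are congruent to $\alpha$ modulo $N$.
\end{proof}

\subsection{Proof of the conjecture in rank 2}

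\begin{theorem}\label{thm:rank2}
A sparse matrix of rank $2$ has finitely many roots.
\end{theorem}

\begin{proof}
Suppose that $\bq$ is a counterexample. Then \eqref{eq:minimal} holds, by
\ref{R2}. Moreover $\qt_{12}\ne1$, since otherwise $x_1x_2=q_{12}x_2x_1$ in
$\B_\bq$ and $\D_+=\{\alpha_1,\alpha_2\}$.

Let $g$ be given by Proposition \ref{prop:hyperbolic} for $J=\emptyset$. Every
root has an infinite $\langle g\rangle$-orbit, on which $m(\beta)$ and $N_\beta$
are constant. By \ref{sp:height}, $N_\beta<\infty$ for all $\beta\in\D$. Applied
to the roots $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$, this shows that
$q_{11}$, $q_{22}$ and $\qt_{12}$ are $N$th roots of unity for some $N\ge2$.
Hence $N_\beta$ divides $N$ for every root $\beta$, and $Q(\alpha)$ depends only
on $\alpha$ modulo $N$. Replacing $g$ by a positive power, we may assume that
$g\equiv\id\pmod N$.

For a root $\beta$, the coordinate sum $|g^k\beta|$ has the form
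$a\lambda^k+b\lambda^{-k}$, so it changes sign at most once as $k$ runs over
$\Z$. Consequently $\D_+$ is a disjoint union of finitely many sequences
$(h^k\beta)_{k\ge0}$ with $h\in\{g,g^{-1}\}$. List each sequence $m(\beta)$
times. By \eqref{eq:hilbert}, $1/H_\bq$ is then a product as in
Proposition \ref{prop:product}, with $n_r=N_{\beta_r}$; the hypothesis on
$\alpha_1,\alpha_2$ holds because they belong to $\D_+$. Therefore $1/H_\bq$
contains a monomial $t^\alpha$ with $\alpha\equiv\alpha_1+\alpha_2\pmod N$. But
$Q(\alpha)=Q(\alpha_1+\alpha_2)=\qt_{12}\ne1$, which contradicts
Proposition \ref{prop:casimir}.
\end{proof}

\section{Rank greater than 2}

From rank three on there is more than one choice of $J$ in
Proposition \ref{prop:hyperbolic}, and it is enough to compare two of them.

\begin{theorem}\label{thm:higher}
A sparse matrix of any rank $\theta$ has finitely many roots.
\end{theorem}

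\begin{proof}
We use induction on $\theta$. The cases $\theta=1,2$ are \ref{R2} and
Theorem \ref{thm:rank2}. Let $\bq$ be a counterexample of rank $\theta\ge3$, so
that \eqref{eq:minimal} holds. Choose two different sets $J,J'$ of $\theta-2$
simple roots. Let $g$, $E^\pm$ be given by Proposition \ref{prop:hyperbolic} for
$J$, and let $g'$ be given by the same proposition for $J'$.

Consider the limits in projective space of sequences $(\R\beta_n)$, where the
$\beta_n$ are pairwise distinct roots. Since $\D\cap\Z J$ is finite,
Proposition \ref{prop:hyperbolic} shows that these limits are exactly $E^+$ and
$E^-$. This description does not mention $J$. So $E^+$ and $E^-$ are also the
eigenlines of $g'$ for its two eigenvalues other than $1$.

Put $E=E^+\oplus E^-$. Then $g$ and $g'$ commute on $E$, and both act trivially
on $\R^\theta/E$. Their commutator is therefore unipotent, and it is trivial by
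Lemma \ref{lem:unipotent}. Hence $g'$ preserves the fixed space $\R J$ of $g$,
and
\[
(g'-\id)(\R J)\subset\R J\cap E=0.
\]
So $\R J$ is contained in the fixed space $\R J'$ of $g'$. This is a
contradiction, as $J\ne J'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\gdim\B_\bq<\infty$, then $\bq$ is sparse by Lemma \ref{lem:sparse}, and
$\D^\bq$ is finite by Theorem \ref{thm:higher}. Conversely, if $\D^\bq$ is
finite, then so is $L$, and \ref{R1} gives
$\dim\B_\bq^{\le n}\le(n+1)^{|L|}$.
\end{proof}

\end{document}
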